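# Largest quantum Fisher information in Bose-Josephson junctions with one-, two-, and three-body atom losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much quantum Fisher information can be prepared in a lossy two-mode condensate when the inter-mode coupling and the interaction energies are free controls. Let $N$ be the atom number, $\chi$ the largest available nonlinearity, and $\Gamma$ the loss rate per atom. For spin-independent one-, two-, and three-body losses with $1\ll\Gamma/\chi\ll N$, we prove that the optimum over all protocols is $(1+o(1))N^2\chi/\Gamma$. For arbitrary losses, Heisenberg scaling survives up to rates of order $\chi$, without any asymmetry between the modes. This range cannot be enlarged when a fixed share of the losses is symmetric and one-body. Finally, if only one mode loses atoms, the two-component superposition of phase states reaches the Heisenberg limit of the surviving atoms, even after a finite fraction has been lost.

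## I. Introduction

Interactions in a Bose-Josephson junction (BJJ) turn a spin coherent state into squeezed states and, later, into superpositions of phase states [1,2]. The quantum Fisher information $F$ measures the value of these states for interferometry [3]. It equals $N$ at the shot-noise limit and $N^2$ at the Heisenberg limit. Atom losses are a major obstacle to large values of $F$.

Spehner, Pawlowski, Ferrini, and Minguzzi [4], extending Ref. [5], studied one-, two-, and three-body losses after a quench of the coupling to zero. They found that tuning the interaction energies partially protects the superpositions if the losses are weak and strongly asymmetric. For symmetric losses the tuning fails once many atoms are lost. Pawłowski *et al.* [6] optimized this strategy for realistic traps. In the symmetric case they found that less than about one atom may be lost, which requires $\Gamma/\chi\lesssim1/N$.

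Other protocols tolerate stronger losses. Squeezing by one-axis twisting gives a loss-limited gain of order $(\chi N/\Gamma)^{2/3}$ [7]. Over-squeezed states [8] and superadiabatically prepared superpositions [9] have also been analyzed in the presence of decoherence. Keeping the coupling on, as in the twist-and-turn protocol, makes entanglement grow exponentially [10–12]. The closest prediction to ours is due to André and Lukin [13], who treated two-axis countertwisting with one-body losses by truncating the moment hierarchy. In our notation, their linearized equations have a stationary gain $\chi N/\Gamma$.

Each of these results concerns a particular protocol, and they leave open whether better controls or non-Gaussian states can do more. The general bounds that we know address different questions. They constrain unitary preparation [14,15], or losses acting on a state that has already been prepared [16–18].

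Here we optimize over all protocols. Our main result is that the gain $\chi N/\Gamma$ cannot be exceeded asymptotically, not even by a constant factor, and that the BJJ Hamiltonian attains it. We also extend the protection of Ref. [4] in two ways. Heisenberg scaling is obtained for losses of any symmetry, and for completely asymmetric losses the protection of the superposition is shown to be asymptotically complete.

Section II introduces the model and the tools, and Sec. III states the results. The upper bounds are proved in Sec. IV and the protocols are analyzed in Sec. V. Section VI concludes. Three appendices contain technical estimates.

## II. Model and methods

### A. Driven junction with atom losses

We set $\hbar=1$. Let $a_1,a_2$ be the annihilation operators of the modes, $n_i=a_i^\dagger a_i$, and $\hat N=n_1+n_2$. Let $\mathbf J$ be the collective spin, with $J_z=(n_1-n_2)/2$, and write $J_v=v\cdot\mathbf J$. The junction starts in a coherent state of $N$ atoms and obeys the master equation of Ref. [4],

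$$
\dot\rho=-i[H(t),\rho]+\mathcal L\rho,\qquad
\mathcal L\rho=\sum_m\Gamma_m\Big(M_m\rho M_m^\dagger-\tfrac12\{M_m^\dagger M_m,\rho\}\Big). \tag{1}
$$

Here $M_m=a_1^{m_1}a_2^{m_2}$ and $|m|=m_1+m_2\in\{1,2,3\}$. The state commutes with $\hat N$ at all times. We define

$$
\Lambda=\sum_m\Gamma_mN^{|m|-1},\qquad \alpha=\min(\Gamma_{1,0},\Gamma_{0,1}).
$$

Thus $\Lambda$ is the scale of the total loss rate per atom, and $\alpha$ is the symmetric part of the one-body rate.

A *protocol* consists of an initial coherent state and a piecewise continuous Hamiltonian

$$
H(t)=\sum_k\chi_k(t)J_{e_k(t)}^2+\mathbf B(t,\hat N)\cdot\mathbf J+E_0(t,\hat N),\qquad \sum_k|\chi_k(t)|\le\chi, \tag{2}
$$

where the $e_k$ are unit vectors. The field $\mathbf B$ is unrestricted.

The Bose-Hubbard Hamiltonian has a single nonlinear term $\chi J_z^2$, with $\chi=(U_1+U_2-2U_{12})/2$. The tuning of Ref. [4] enters through $B_z=(U_1-U_2)(\hat N-1)/2$. Equation (2) also includes countertwisting and every other number-conserving two-body interaction of two modes. Our estimates are additive in $k$, so we write them for one term.

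The symbols $c,C$ denote positive constants that may change from line to line.

### B. Quantum Fisher information

For $\rho=\sum_kp_k|k\rangle\langle k|$ and an observable $G$ commuting with $\hat N$,

$$
F(G)=2\sum_{p_k+p_l>0}\frac{(p_k-p_l)^2}{p_k+p_l}|G_{kl}|^2 .
$$

As in Ref. [4], the figure of merit is $F_{\rm tot}=\max_{|v|=1}F(J_v)$, and losses during the interferometric sequence are neglected. We also use

$$
S=F(J_x)+F(J_y)+F(J_z)\ \ge\ F_{\rm tot}.
$$

A coherent state has $S=2N$.

Two standard variational formulas are needed. The first is

$$
F(G)=\max_{A=A^\dagger}\big\{2\langle i[G,A]\rangle-\langle A^2\rangle\big\},
\qquad\text{whence}\qquad F(G)\ge\frac{\langle i[G,A]\rangle^2}{\operatorname{Var}A}. \tag{3}
$$

The maximizer can be chosen with Hilbert-Schmidt norm at most twice that of $G$. Hence $F$ is convex and Lipschitz continuous in $\rho$. We may therefore bound the growth of $S$ by adding the contributions of separate parts of the generator (1). Derivatives of Fisher informations are upper right derivatives.

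The second formula [16,19] states that, for every purification $\Psi$ and every observable $h$ on the purifying system,

$$
F(G)\le4\|(G-h)\Psi\|^2, \tag{4}
$$

with equality for the best $h$.

To describe the best choice, identify $\Psi$ with the matrix $W=\sqrt\rho$ and let $h$ act by right multiplication. Set

$$
(h_G)_{kl}=\frac{2\sqrt{p_kp_l}}{p_k+p_l}\,G_{kl},\qquad D_G=GW-Wh_G ,
$$

with $(h_G)_{kl}=0$ if $p_kp_l=0$. One checks that $F(G)=4\|D_G\|^2$ and that $W^\dagger D_G$ is anti-Hermitian. The symmetric bilinear form associated with $F$ thus satisfies

$$
F(G,G')=4\operatorname{Re}\langle D_G,\ G'W-Wh\rangle\quad\text{for every Hermitian }h. \tag{5}
$$

The map $G\mapsto h_G$ is entrywise multiplication by a positive semidefinite matrix whose diagonal entries are at most 1. By the Kadison-Schwarz inequality, $h_G^2\le h_{G^2}$, and also $\|h_G\|\le\|G\|$.

Under unitary evolution, $\frac{d}{dt}F(G)=2F(G,i[H,G])$.

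### C. Polynomial observables

We say that $X$ has *size* $\beta$ if it is a self-adjoint polynomial of bounded degree in $\mathbf J/N$ and $\hat N/N$ with coefficients $O(\beta)$. Let

$$
V=\operatorname{Var}J_x+\operatorname{Var}J_y+\operatorname{Var}J_z+\operatorname{Var}\hat N ,
$$

and let $X_{\rm cl}$ be the polynomial evaluated at the mean values. Then

$$
F(X)\le \frac{C\beta^2S}{N^2},\qquad \operatorname{Var}X\le\frac{C\beta^2V}{N^2},\qquad |\langle X\rangle-X_{\rm cl}|\le\frac{C\beta V}{N^2}. \tag{6}
$$

The first bound follows from Eq. (4) and the telescoping identity

$$
G_1\cdots G_kW-Wh_{G_1}\cdots h_{G_k}=\sum_iG_1\cdots G_{i-1}D_{G_i}h_{G_{i+1}}\cdots h_{G_k}, \tag{7}
$$

together with $D_{\hat N}=0$. The second follows in the same way with $\langle G\rangle$ in place of $h_G$. For the third, expand $X$ in centered variables. The linear terms have zero mean, and the others are bounded by applying the Cauchy-Schwarz inequality to their two outer factors.

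The adjoint loss generator satisfies

$$
\mathcal L^\dagger(X^2)=\{\mathcal L^\dagger X,X\}+\mathcal C(X),\qquad
\mathcal C(X)=\sum_m\Gamma_m[M_m,X]^\dagger[M_m,X]. \tag{8}
$$

A commutator removes one creation and one annihilation operator. Hence, if $X$ has size $\beta$, then $\mathcal L^\dagger X$ has size $\Lambda\beta$ and $\mathcal C(X)$ has size $\Lambda\beta^2/N$. By Eq. (6), the losses contribute

$$
\dot V\big|_{\rm loss}\le C\Lambda(V+N). \tag{9}
$$

### D. Quantum trajectories for spin-independent losses

We call the losses *spin-independent* if $\Gamma_m=g_{|m|}\binom{|m|}{m_1}$ for some $g_1,g_2,g_3\ge0$. Write $n^{(r)}=n(n-1)\cdots(n-r+1)$. When $n$ atoms are present, $r$ of them are then traced out at the rate $g_rn^{(r)}$, whatever their spin state.

The list of loss times and multiplicities, which we call the *record*, is therefore a classical Markov process. Atoms disappear at the mean rate $R(n)=\sum_r r g_rn^{(r)}$. We set

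$$
\Gamma=g_1+2g_2N+3g_3N^2 .
$$

Then $R(n)\le\Gamma n$ and $2\Gamma\le\Lambda\le3\Gamma$.

## III. Main results

**Theorem 1 (exact optimum).** *Let the losses be spin-independent, and fix $L>0$. Let $F_*$ be the supremum of $F_{\rm tot}(t)$ over all protocols and all times $t\le L/\Gamma$. In the limit $\Gamma/\chi\to\infty$, $\Gamma/(\chi N)\to0$,*

$$
F_*=(1+o(1))\,\frac{N^2\chi}{\Gamma}. \tag{10}
$$

*This value is attained by the Bose-Josephson Hamiltonian $\chi J_z^2+\frac12\chi Ne^{-\Gamma t}J_x$. The upper bound remains true if the controls depend on the record.*

The time horizon allows any fixed fraction of the atoms to be lost. Equation (10) has a simple reading: $F_*$ is $N^2$ divided by the number of atoms lost during the time $1/(\chi N)$.

As an example, consider a homogeneous gas of density $\varrho$, with $\chi N=g\varrho$ and $\Gamma=k_1+k_2\varrho+k_3\varrho^2$. Maximizing over $\varrho$ gives the best gain $F_*/N\simeq g/(k_2+2\sqrt{k_1k_3})$, whenever this number is large. One-axis squeezing gives the $2/3$ power of a similar ratio [7].

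**Theorem 2 (arbitrary loss rates).** *There are absolute constants $c,C$ with the following properties.*

*(a) If $\alpha>0$, every protocol satisfies, at all times,*

$$
F_{\rm tot}\le\max\Big\{2N,\ \frac{3N[\chi(N+1)+C\Lambda]}{\alpha}\Big\}. \tag{11}
$$

*(b) For any rates with $1+\Lambda/\chi\le cN$, the constant Hamiltonian $\chi J_z^2+\frac12\chi NJ_x$ and a suitable initial coherent state give, at a time $t\le\ln N/(\chi N)$,*

$$
F_{\rm tot}\ge\frac{cN^2}{1+\Lambda/\chi}. \tag{12}
$$

Heisenberg scaling thus holds for $\Lambda=O(\chi)$, for all kinds of losses and without asymmetry. These rates are $N$ times larger than those tolerated by the quenched superposition under symmetric losses. If $\alpha$ is at least a fixed fraction of $\Lambda$, the two bounds have the same order. Heisenberg scaling is then possible if and only if $\Lambda=O(\chi)$.

The last result concerns the quench of Ref. [4] itself.

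**Theorem 3 (complete protection).** *Let only mode 2 lose atoms, through any combination of one-, two-, and three-body processes. Take $U_2=U_{12}$ and zero coupling. At the formation time $t_2=\pi/(2\chi)$ of the two-component superposition,*

$$
|F_{\rm tot}-4\langle n_1\rangle\langle n_2\rangle|\le CNe^{C\Lambda/\chi}. \tag{13}
$$

*For a suitable initial population imbalance and fixed $\Lambda/\chi$, one has $F_{\rm tot}=\langle\hat N\rangle^2(1+O(1/N))$. This sensitivity is reached by measuring the parity of $n_1$.*

At fixed $\Lambda/\chi$ a finite fraction of the atoms is lost, and Ref. [4] expected strong decoherence in this regime. The quantity $4\langle n_1\rangle\langle n_2\rangle$ is the leading part of the lossless benchmark used in Ref. [6]. Theorem 3 shows that this benchmark is attained. The optimal generator lies in the equatorial plane, so there is no conflict with the $N^{3/2}$ scaling found in Ref. [18] for the generator $J_z$.

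## IV. Upper bounds on the quantum correlations

### A. Overview

Interactions can increase the Fisher information only exponentially, at the rate $\chi N$. Each lost atom increases $1/F$ by at least $1/N^2$. Balancing these two effects gives $F\approx N^2\chi/\Gamma$.

A direct implementation of this balance gives Theorem 2(a), but loses a factor of three. To obtain the exact constant, we use recently lost atoms to decompose the state into components localized on the Bloch sphere. We then follow the most sensitive direction of each component.

### B. Loss of a single atom

**Lemma.** *Let $\rho$ be a state of $n$ atoms with $F(J_v)=F$. After one atom is traced out, the Fisher information $F'$ satisfies*

$$
F'\le F-F^2/n^2,\qquad\text{hence}\qquad 1/F'\ge1/F+1/n^2. \tag{14}
$$

*Proof.* Regard the atoms as $n$ qubits in the symmetric subspace. Write $J_v=J'_v+s$, where $s$ is the spin component of the removed atom. Let $D=(J_v-h)\Psi$ be optimal in Eq. (4), and let $\Xi=(J_v-ns)\Psi$.

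The compression of $s$ to the symmetric subspace is $J_v/n$. Therefore $\Xi$ is orthogonal to $D$, and

$$
4\|\Xi\|^2=n^2-4\langle J_v^2\rangle\le n^2-F .
$$

For real $x$, we have $(1-x)D+x\Xi=(J_v'-h')\Psi$ with $h'=(1-x)h+(xn-1)s$. This operator acts only on the purifying system and the removed atom. Equation (4) gives $F'\le(1-x)^2F+x^2(n^2-F)$. Take $x=F/n^2$. ∎

This is a purification bound in the spirit of Refs. [16,17]. It plays the role of Stam's inequality [20].

### C. Arbitrary loss rates: proof of Theorem 2(a)

*Hamiltonian.* The linear terms in Eq. (2) rotate each atom-number sector and leave $S$ unchanged. For the nonlinear term, choose the axes so that it is proportional to $J_z^2$. For $H=\chi J_z^2$,

$$
\dot S=2\chi\big[F(J_y,\{J_z,J_x\})-F(J_x,\{J_z,J_y\})\big].
$$

Write $D_a=D_{J_a}$ and $h_a=h_{J_a}$. Use Eq. (5) with $h=\{h_z,h_a\}$, and note that Eq. (7) gives

$$
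\{J_z,J_a\}W-W\{h_z,h_a\}=J_zD_a+D_ah_z+J_aD_z+D_zh_a .
$$

The first two terms cancel between the two contributions to $\dot S$. What remains is

$$
\dot S=8\chi\operatorname{Re}\big[\langle D_y,J_xD_z+D_zh_x\rangle-\langle D_x,J_yD_z+D_zh_y\rangle\big].
$$

Both $J_x^2+J_y^2$ and $h_x^2+h_y^2$ are bounded by $(N+1)^2/4$. Hence

$$
|\dot S|\le8\chi(N+1)\big(\|D_x\|^2+\|D_y\|^2\big)^{1/2}\|D_z\|\le\chi(N+1)S. \tag{15}
$$

*Symmetric one-body losses.* Split off from $\mathcal L$ the one-body losses with rate $\alpha$ in both modes. In the $n$-atom sector they trace out one atom at the rate $\alpha n$. Let $\pi_n$ be the weight of this sector, and let $F_n$ refer to its normalized state. Convexity and Eq. (14) give the contribution

$$
\dot S\le-\alpha\sum_{n\ge1}\frac{\pi_n}{n}\sum_aF_n(J_a)^2\le-\frac{\alpha S^2}{3N}.
$$

*Remaining losses.* Let $\mathcal L_1$ be the rest of $\mathcal L$, and $\mathcal C_1$ the corresponding form (8). Purify a short step of $\mathcal L_1$ and keep the same $h_a$ in Eq. (4). Since $h_a$ commutes with the jump operators, Eq. (8) applies to $J_a-h_a$. Using Eqs. (5) and (6),

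$$
\frac{d}{dt}F(J_a)\le2F(J_a,\mathcal L_1^\dagger J_a)+4\langle\mathcal C_1(J_a)\rangle\le C\Lambda(S+N).
$$

Adding the three contributions gives, whenever $S\ge N$,

$$
\dot S\le[\chi(N+1)+C\Lambda]\,S-\frac{\alpha S^2}{3N}.
$$

Since $S(0)=2N$, Eq. (11) follows. ∎

### D. Spin-independent losses: upper bound in Theorem 1

Put $K=\Gamma/\chi$. Fix a large number $\kappa$ and a small number $\eta$, and set

$$
T=\frac{\kappa}{\chi N},\qquad \tau=\frac{K^{-1/3}}{\chi N}.
$$

Constants in this subsection may depend on $L$. Throughout, we condition on the record. The controls are then fixed functions of time, even if they use feedback.

If $t\le T+\tau$, Eqs. (14) and (15) give $F_{\rm tot}\le2Ne^{2(\kappa+1)}=o(N^2/K)$. Otherwise, let

$$
t_a=t-T-\tau,\qquad t_b=t-T,\qquad n=n(t_a),\qquad \lambda=(1+\eta)\chi n .
$$

*Typical records.* Appendix A shows that, outside an event of probability $o(1/K)$:

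1. $n\ge cN$ and $n(t)\ge(1-\eta)n$.
2. At least $cK^{2/3}$ atoms are lost in $[t_a,t_b]$.
3. The losses in $[t_b,t]$, with times $t_i$ and multiplicities $r_i$, satisfy

$$
Y\equiv\sum_ir_ie^{-\lambda(t-t_i)}\ge(1-C\eta)(1-e^{-c\kappa})\frac{R(n)}{\chi n}. \tag{16}
$$

Since $F\le N^2$, the other records contribute $o(N^2/K)$. Fix a typical record. A record-dependent rotation removes the linear terms in Eq. (2). It does not change $f\equiv\max_vF(J_v)$.

*Localization.* For a unit vector $u$, the operator $\nu=n(s)/2-J_u$ counts the atoms whose spin is opposite to $u$. Let $\mu^2=\langle(\nu+1)^2\rangle$. Appendix B shows that the state at time $t_b$ is a mixture of states, each with its own vector $u$, such that the average over the mixture obeys

$$
\mathbb E\,\mu^2(t_b)\le CN^2K^{-4/3}. \tag{17}
$$

We evolve each component separately.

Set $\delta J_v=J_v-n(s)\,u\cdot v/2$. The operators $J_e^2$ and $(\delta J_e)^2$ differ by a linear term and a constant. We absorb the linear term in a further rotation, which transports $u$ along the mean-field trajectory. In the new frame $u$ is fixed and $H=\chi(s)(\delta J_{e(s)})^2$, with $|\chi(s)|\le\chi$.

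In the eigenbasis of $\nu$, each $\delta J_v$ with $|v|\le 1$ is tridiagonal, with entries $O(\sqrt{N(\nu+1)})$. A product of two such operators is banded, with entries $O(N(\nu+1))$. Consequently,

$$
\langle\{\delta J_v,\delta J_{v'}\}^2\rangle\le CN^2\mu^2,\qquad \frac{d\mu^2}{ds}\le C\chi N\mu^2. \tag{18}
$$

Tracing out an atom cannot increase $\mu$. Hence $\mu(s)\le\bar\mu\equiv e^{C\kappa}\mu(t_b)$ on $[t_b,t]$. This is the counting method of Ref. [21].

*Growth between losses.* Let $v$ be an optimal direction and $v'=e\times v$. Then

$$
i[(\delta J_e)^2,J_v]=-n(s)(u\cdot v')\,\delta J_e-\{\delta J_e,\delta J_{v'}\}.
$$

Because $v$ is an eigenvector of the Fisher matrix, $F(J_v,\delta J_e)=(e\cdot v)f$. Moreover, $|v'|\,|e\cdot v|\le\frac12$. We bound the second term by the Cauchy-Schwarz inequality, $F(X)\le4\langle X^2\rangle$, and Eq. (18). This gives

$$
\dot f\le\chi nf+C\chi N\bar\mu\sqrt f .
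$$

In particular, $\dot f\le\lambda f$ whenever $f\ge f_0\equiv C\bar\mu^2/\eta^2$.

If $f\le f_0$ at some time in $[t_b,t]$, then $f(t)\le f_0e^{\lambda T}$, because losses only decrease $f$. If not, $1/f$ decays at a rate at most $\lambda$ between losses. By Eq. (14) it increases by at least $r_i/n^2$ at time $t_i$, so $1/f(t)\ge Y/n^2$. In both cases,

$$
f(t)\le\frac{n^2}{Y}+f_0e^{\lambda T}. \tag{19}
$$

*Averaging.* By convexity, $F_{\rm tot}(t)$ is at most the average of $f(t)$ over components and records. By Eq. (17), the last term in Eq. (19) has average $O(N^2K^{-4/3})$ at fixed $\kappa$ and $\eta$. For $cN\le n\le N$,

$$
\frac{\chi n^3}{R(n)}=\frac{\chi\,(1+O(1/N))}{\sum_rrg_rn^{r-3}}\le(1+O(1/N))\frac{N^2}{K}.
$$

Inserting Eq. (16), we obtain

$$
\limsup\frac{KF_*}{N^2}\le\frac{1+C\eta}{1-e^{-c\kappa}} .
$$

Letting $\kappa\to\infty$ and $\eta\to0$ proves the upper bound. ∎

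## V. Protection of the quantum correlations

### A. Junction with nonzero coupling: Theorem 2(b) and attainability in Theorem 1

We treat both statements together. For Theorem 2(b), set $K=1+\Lambda/\chi$ and $\gamma=0$. For Theorem 1, set $K=\Gamma/\chi$ and $\gamma=\Gamma$. With $w=\chi N$, the Hamiltonian is

$$
H(s)=\chi J_z^2+\tfrac12we^{-\gamma s}J_x .
$$

This is the twist-and-turn working point of Refs. [10–12]. The point $+x$ of the Bloch sphere is a saddle, with unstable and stable directions

$$
Q=\frac{J_z+J_y}{\sqrt2},\qquad P=\frac{J_z-J_y}{\sqrt2}.
$$

Choose a small $\theta>0$ and a number $\kappa>0$. Define the final time $t$ by $e^{wt}=\kappa N/K$, and write

$$
E(s)=e^{w(s-t)/2},\qquad \delta=\frac{\kappa}{K},\qquad
\varepsilon=\theta^2+\frac{\delta}{\theta^2}+\frac1\theta\sqrt{\frac{\kappa K}{N}}+\frac KN(1+wt)^2 .
$$

The parameters will be chosen so that $t>0$ and $\varepsilon$ is small. Note that $\Lambda t\le C\varepsilon$. The constants below do not depend on $\theta$ or $\kappa$.

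The initial coherent state is tilted slightly from $+x$, so that $\langle Q\rangle=\frac N2\theta E(0)$ and $\langle P\rangle=0$.

*Spin fluctuations.* Let $\bar{\mathbf J}=\langle\mathbf J\rangle$. The Hamiltonian contributes

$$
\dot V=4\chi\big[\bar J_x\operatorname{Cov}(J_z,J_y)-\bar J_y\operatorname{Cov}(J_z,J_x)\big]\le wV .
$$

Here we used $|\bar{\mathbf J}|\le N/2$ and $2|\operatorname{Cov}(J_z,J_v)|\le V$ for unit vectors $v\perp z$. Together with Eq. (9), this gives

$$
V(s)\le CNe^{ws}=CN^2\delta E^2. \tag{20}
$$

*Mean spin.* Put $q=2\langle Q\rangle/N$ and $p=2\langle P\rangle/N$. We have

$$
|\bar{\mathbf J}|^2=\tfrac14\langle\hat N\rangle^2+O(V+N),\qquad N-\langle\hat N\rangle\le3\Lambda Ns. \tag{21}
$$

As long as $q$ and $p$ are small, continuity then gives

$$
\bar J_x=\tfrac N2\big[1+O(q^2+p^2+\delta E^2+\Lambda t)\big].
$$

With $\Omega=\frac12we^{-\gamma s}$, the equations of motion are

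$$
\dot{\bar J}_z=\Omega\bar J_y+O(\Lambda N),\qquad
\dot{\bar J}_y=(2\chi\bar J_x-\Omega)\bar J_z+O(\chi V+\Lambda N).
$$

Suppose that $|q|+|p|\le2\theta E$, which is true initially. Then $\dot q-wq/2$ and $\dot p+wp/2$ are both bounded in modulus by

$$
Cw\big[(\theta^3+\delta)E^2+\theta\Lambda tE+K/N\big].
$$

Variation of constants gives

$$
|q-\theta E|+|p|\le C\varepsilon\,\theta E. \tag{22}
$$

For small $\varepsilon$ this improves on the assumed bound. Hence Eq. (22) holds on all of $[0,t]$.

*Signal.* We apply Eq. (3) with $G=Q$ and

$$
A(s)=e^{2\gamma s}\big(J_z^2-\tfrac14\hat N\big)-\tfrac12Ne^{\gamma s}\nu,\qquad \nu=\tfrac12\hat N-J_x .
$$

Up to a function of $\hat N$, we have $H=\chi e^{-2\gamma s}A$. Thus $A$ commutes with $H$, and $\langle i[Q,A]\rangle$ is $-e^{2\gamma s}/\chi$ times the Hamiltonian part of $d\langle Q\rangle/ds$. At time $t$,

$$
\langle i[Q,A]\rangle^2=\tfrac1{16}N^4\theta^2(1+O(\varepsilon)). \tag{23}
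$$

*Noise.* Only the losses and the explicit time dependence change the variance of $A$. With $X=\partial_sA+\mathcal L^\dagger A$, Eq. (8) gives

$$
\frac{d}{ds}\operatorname{Var}A=2\operatorname{Cov}(A,X)+\langle\mathcal C(A)\rangle .
$$

Writing $\Delta$ for standard deviations and integrating,

$$
\Delta A(t)\le\Big[\operatorname{Var}A(0)+\int_0^t\langle\mathcal C(A)\rangle\,ds\Big]^{1/2}+\int_0^t\Delta X\,ds. \tag{24}
$$

Initially $J_z$ and $\nu$ have binomial distributions, up to a shift. Their moments give

$$
\operatorname{Var}A(0)\le C\big(N^3q(0)^2+N^2\big)=CN^2\big(\theta^2K/\kappa+1\big). \tag{25}
$$

Appendix C bounds the two integrals in Eq. (24). For arbitrary rates and $\gamma=0$,

$$
\int_0^t\langle\mathcal C(A)\rangle\,ds\le CKN^2\theta^2,\qquad \int_0^t\Delta X\,ds\le CN\sqrt{\kappa K}. \tag{26}
$$

For spin-independent rates and $\gamma=\Gamma$, in the limit of Theorem 1 at fixed $\kappa$ and $\theta$,

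$$
\int_0^t\langle\mathcal C(A)\rangle\,ds\le\tfrac1{16}KN^2\theta^2(1+C\varepsilon),\qquad \int_0^t\Delta X\,ds=o(N\sqrt K). \tag{27}
$$

*Conclusion.* For Theorem 2(b), take $\theta$ to be a sufficiently small absolute constant and $\kappa=\theta^4$. Then $t>0$ and $\varepsilon$ is small once $K\le cN$. Equations (24)–(26) give $\operatorname{Var}A(t)\le CKN^2$. Equations (3) and (23) now yield Eq. (12).

For Theorem 1, keep $\kappa$ and $\theta$ fixed. Then $\varepsilon\to\theta^2$ and $\Gamma t\to0$. Equations (23)–(25) and (27) give

$$
\liminf\frac{KF_*}{N^2}\ge1-C\theta^2-\frac C\kappa .
$$

Letting $\theta\to0$ and $\kappa\to\infty$ completes the proof. ∎

### B. Losses in a single mode: proof of Theorem 3

For $U_2=U_{12}$, the Hamiltonian is $\chi n_1(n_1-1)$, up to a function of $\hat N$ and a detuning. The detuning and the initial phase only rotate the final state about $z$, so we set both to zero.

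The Hamiltonian acts on mode 1 and the losses act on mode 2. Hence

$$
\rho(t_2)=\mathcal U\sigma\,\mathcal U^\dagger,\qquad
\mathcal U=e^{-i\pi n_1(n_1-1)/2}=\frac{e^{-i\pi/4}\,i^{\,n_1}+e^{i\pi/4}(-i)^{n_1}}{\sqrt2},
$$

where $\sigma$ is the state produced by the losses alone. The operator $\mathcal U$ superposes two rotations, by $\pm\pi/2$, as in Ref. [2].

By Eq. (9), the state $\sigma$ has $V\le CNe^{C\Lambda/\chi}$. It is real in the Fock basis, so $\langle J_y\rangle_\sigma=0$. Using $\mathbf J^2=\hat N(\hat N+2)/4$,

$$
\langle J_x\rangle_\sigma^2\ge\tfrac14\langle\hat N\rangle^2-\langle J_z\rangle^2-V=\langle n_1\rangle\langle n_2\rangle-V .
$$

Let $\Pi=(-1)^{n_1}$. From $\mathcal U^\dagger a_1\mathcal U=\Pi a_1$ we obtain $\mathcal U^\dagger J_y\,\mathcal U=i\Pi J_x$. Therefore $\langle i[J_y,\Pi]\rangle_\rho=2\langle J_x\rangle_\sigma$. Since $\operatorname{Var}\Pi\le1$, Eq. (3) gives

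$$
F(J_y)\ge4\langle n_1\rangle\langle n_2\rangle-4V .
$$

Conversely,

$$
F_{\rm tot}\le S\le4\langle J_x^2+J_y^2\rangle+4\operatorname{Var}J_z\le4\langle n_1\rangle\langle n_2\rangle+C(V+N).
$$

This proves Eq. (13).

Finally, $\langle n_1-n_2\rangle$ at time $t_2$ depends continuously on the initial polar angle. It has opposite signs at the two poles, so it vanishes for some angle. For this choice $4\langle n_1\rangle\langle n_2\rangle=\langle\hat N\rangle^2$, and $\langle\hat N\rangle\ge Ne^{-3\Lambda t_2}$. ∎

## VI. Summary and concluding remarks

Under spin-independent losses, the largest Fisher information that a two-mode condensate can acquire from its interactions is asymptotically $N^2\chi/\Gamma$. Pulse sequences, tuning of the interaction energies, non-Gaussian states, and feedback on the atom number cannot improve this value. A junction whose coupling is kept near $\chi N/2$ attains it.

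The same working point gives Heisenberg scaling for arbitrary one-, two-, and three-body losses with rates of order $\chi$. The states it produces are not two-component superpositions. Those superpositions are protected completely, at leading order, when the losses are confined to one mode.

Our constants in Theorems 2 and 3 are not optimized, so the results describe large $N$ and do not replace calculations for samples of a hundred atoms. We have not determined the exact constant for general spin-dependent rates, or the exact optimum when $\Gamma/\chi$ is of order one. Technical phase noise and finite detection resolution are outside the model.

## Appendix A: Statistics of the record

Suppose that $n'$ atoms are present. The number lost during the next time $1/(2\Gamma)$ is dominated by a compound Poisson variable with mean at most $n'/2$ and variance at most $3n'/2$. By Chebyshev's inequality, at least $n'/4$ atoms remain with probability at least $1-24/n'$. Iterating $\lceil2L\rceil$ times gives $n\ge cN$ with probability $1-O(1/N)$.

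The number lost in $[t_a,t]$ is dominated in the same way, with mean and variance $O(K)$ at fixed $\kappa$. It exceeds $\eta n$ with probability $O(K/N^2)$. This proves property 1.

As long as at least $(1-\eta)n$ atoms remain, the loss events dominate independent Poisson processes with rates $(1-C\eta)g_rn^{(r)}$. For these processes:

- The number of atoms lost in $[t_a,t_b]$ has mean at least $c\Gamma N\tau=cK^{2/3}$.
- The sum $Y$ has mean $(1-C\eta)R(n)(1-e^{-\lambda T})/\lambda\ge cK$.

A Poisson sum with weights in $[0,3]$ and mean $\bar Y$ falls below $(1-\eta)\bar Y$ with probability at most $e^{-\eta^2\bar Y/6}$, by the Chernoff bound. Properties 2 and 3 follow. At fixed $\eta$ and $\kappa$, the total failure probability is $O(1/N)+O(e^{-cK^{2/3}})=o(1/K)$.

## Appendix B: Localization by the lost atoms

The argument is a dynamical version of the finite quantum de Finetti theorem [22]. We must account for the interactions that continue while the atoms are being lost.

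Represent the $n$ atoms present at $t_a$ as qubits, and keep the lost ones as idle spectators. Given the record, the evolution is unitary. Its Hamiltonian is $H=\chi(s)I(s)^2$, where $I(s)$ is a spin component of the atoms still in the trap.

Among the atoms lost before $t_b$, select three disjoint groups $\mathcal G_x,\mathcal G_y,\mathcal G_z$, each of $\ell=\lfloor cK^{2/3}/3\rfloor$ atoms. Let $2j\ge\ell$ be the number of survivors at $t_b$, and let $\mathbf J$ be their spin. With the Pauli matrices $\sigma_a^{(i)}$, define

$$
Z_a=\frac1\ell\sum_{i\in\mathcal G_a}\sigma_a^{(i)}-\frac{J_a}{j}.
$$

At time $t_a$ the state is permutation invariant. The outcomes of $\sigma_a$ on the qubits are therefore exchangeable. Hoeffding's inequality for sampling without replacement [23] gives $\langle Z_a^4\rangle\le C/\ell^2$.

The coefficients of the Pauli matrices in $Z=Z_a$ have absolute sum 2 and square sum at most $2/\ell$. Hence $\|[I,Z]\|\le2$ and $\|[Z,[Z,I]]\|\le4/\ell$. Since $\|I\|\le N/2$,

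$$
\|[H,Z]\|\le2\chi N,\qquad \|[Z,[Z,H]]\|\le12\chi N/\ell .
$$

Let $\Psi$ be a purification. For any fixed operator $O$, we have $\frac d{ds}\|O\Psi\|\le\|[H,O]\Psi\|$. Apply this first to $Z$, and then to $Z^2$ using $[H,Z^2]=2[H,Z]Z+[Z,[H,Z]]$. With $\chi N\tau=K^{-1/3}$, we find on $[t_a,t_b]$

$$
\|Z\Psi\|\le CK^{-1/3},\qquad \|Z^2\Psi\|\le CK^{-2/3}. \tag{B1}
$$

Now imagine measuring $\sigma_a$ on each atom of $\mathcal G_a$, and call the average outcome $o_a$. This decomposes the state of the survivors into a mixture without changing it.

For each component take $u=\mathbf o/|\mathbf o|$, with an arbitrary choice if $\mathbf o=0$. Then

$$
|\mathbf J-j\mathbf o|^2=j+j^2(1-|\mathbf o|)^2+2j|\mathbf o|\,\nu\ \ge\ \frac j8(\nu+1).
$$

The inequality is immediate for $|\mathbf o|\ge\frac12$. For $|\mathbf o|<\frac12$ it follows from $\nu\le2j$. Both sides are functions of $\nu$, so we may square them. Minkowski's inequality and Eq. (B1) give

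$$
(\mathbb E\mu^2)^{1/2}\le8j\sum_a\|Z_a^2\Psi\|\le CNK^{-2/3},
$$

which is Eq. (17).

## Appendix C: Noise and drift of the observable $A$

*Noise.* The observable $\mathcal C(A)$ has size $\Lambda N^3$. We evaluate it using Eq. (6). By Eq. (21), replacing $\langle\hat N\rangle$ with $2|\bar{\mathbf J}|$ costs $O(\Lambda N(V+N))$. Operator ordering costs $O(\Lambda N^2)$. With Eq. (20), this gives

$$
\langle\mathcal C(A)\rangle=\sum_m\Gamma_m\big|\nabla M_m(z)\cdot z'\big|^2+O(\Lambda N^3\delta E^2). \tag{C1}
$$

Here $z$ is a classical pair of mode amplitudes with Bloch vector $\bar{\mathbf J}$, and $z'=\partial A/\partial z^*$.

Use the modes $(a_1\pm a_2)/\sqrt2$, with amplitudes $z=(a,b)$ and $a>0$. Equation (22) gives

$$
a^2=N(1+O(\varepsilon)),\qquad |b|^2=\tfrac14N\theta^2E^2(1+O(\varepsilon)).
$$

To leading order, $A=e^{2\gamma s}(\operatorname{Re}a^*b)^2-\frac12Ne^{\gamma s}|b|^2$. Therefore

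$$
z'_b=\tfrac12Nb^*+O(\varepsilon N|b|),\qquad z'_a=O(\sqrt N|b|^2).
$$

For arbitrary rates, the sum in Eq. (C1) is at most $C\Lambda N^2|b|^2$. For spin-independent rates it equals

$$
\sum_rg_r\Big[r|z|^{2r-2}|z'|^2+r(r-1)|z|^{2r-4}|z^*\cdot z'|^2\Big]
=\tfrac1{16}\Gamma N^3\theta^2E^2(1+O(\varepsilon)).
$$

Since $\int_0^tE^2ds\le1/w$ and $\delta\le\varepsilon\theta^2$, the first estimates in Eqs. (26) and (27) follow.

*Drift for arbitrary rates.* For $\gamma=0$, the observable $X=\mathcal L^\dagger A$ has size $\Lambda N^2$. Equations (6) and (20) give $\Delta X\le C\Lambda N^2\sqrt\delta\,E$. Integration gives the second estimate in Eq. (26).

*Drift for spin-independent rates.* The operators $O_1=\nu$ and $O_2=J_z^2-\hat N/4$ are normally ordered one- and two-body operators. Tracing out $r$ of $n$ atoms multiplies $\langle O_k\rangle$ by $(n-r)^{(k)}/n^{(k)}$. Hence

$$
\mathcal L^\dagger O_k=\sum_rg_r\big[(\hat N-k)^{(r)}-\hat N^{(r)}\big]O_k .
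$$

For $\gamma=\Gamma$, it follows that

$$
X=e^{2\Gamma s}\varphi_2(\hat N)O_2-\tfrac12Ne^{\Gamma s}\varphi_1(\hat N)O_1,\qquad
\varphi_k(n)=k\Gamma+\sum_rg_r\big[(n-k)^{(r)}-n^{(r)}\big].
$$

The leading terms in $\varphi_k$ cancel. Thus $|\varphi_k(n)|\le C\Gamma(N-n+1)/N$, and $\varphi_k$ has Lipschitz constant $C\Gamma/N$.

Because $R(n)$ is increasing, $\frac d{ds}\operatorname{Var}\hat N\le3\Gamma N$. Splitting $\varphi_k$ into its mean and its fluctuation and using Eq. (6),

$$
\Delta X\le C\Gamma N\sqrt{\Gamma Nt}+C\Gamma\,(\Gamma t+1/N)\,N\sqrt V .
$$

Now $\Gamma Nt=Kwt$, so

$$
\frac1{N\sqrt K}\int_0^t\Delta X\,ds\le C\frac KN(wt)^{3/2}+C\sqrt\kappa\,\frac{Kwt+1}{N}.
$$

Since $wt=\ln(\kappa N/K)$, the right-hand side tends to zero as $K/N\to0$. This completes the proof of Eq. (27).
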